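\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}

\title[Finite idempotent solutions of the Yang--Baxter equation]
{A short proof of the structure theorem for finite idempotent solutions
of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16T25; Secondary: 20M25, 16S36}
\keywords{Yang--Baxter equation, set-theoretic solution, idempotent, free action,
structure algebra.}

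\begin{document}

\begin{abstract}
Colazzo, Jespers, Kubat, Van Antwerpen and Verwimp described the finite left
non-degenerate idempotent solutions $(X,r)$ of the Yang--Baxter equation by a left
cancellative simple semigroup on $X$ and maps $q$ and $\varphi_x$, for $x\in X$.
We derive their theorem from one elementary lemma: the permutations $\lambda_x$ form
a coset of a group that acts freely on $X$, and the diagonal is a set of orbit
representatives. Neither the structure monoid nor groups of quotients are needed.
For the converse we supply a condition that is satisfied by the original construction,
is missing from the original statement, and cannot be dropped. The same lemma gives
the main properties of the structure algebra and an explicit list of all the solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Given a vector space $V$ over a field $K$, the Yang--Baxter equation asks for the linear
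operators $R$ on $V\otimes V$ with
\[(R\otimes{\id})({\id}\otimes R)(R\otimes{\id})
=({\id}\otimes R)(R\otimes{\id})({\id}\otimes R).\]
It goes back to Yang \cite{Ya} and Baxter \cite{Ba}. Drinfeld \cite{Dr} proposed to
single out the operators that come from a map $r\colon X\times X\to X\times X$, for a
basis $X$ of $V$. The equation then reads
\[(r\times{\id})({\id}\times r)(r\times{\id})=({\id}\times r)(r\times{\id})({\id}\times r),\]
and a pair $(X,r)$ satisfying it will be called a solution. Write
$r(x,y)=(\lambda_x(y),\rho_y(x))$. One calls $r$ left non-degenerate when every
$\lambda_x$ is a permutation, involutive when $r^2=\id$, and idempotent when $r^2=r$.

Involutive solutions have been studied intensively since \cite{ESS,GVdB}. Interest in
idempotent ones is more recent and was prompted by Lebed's work on the cohomology of
monoids \cite{Le}. Stanovsk\'y and Vojt\v{e}chovsk\'y \cite{SV} identified the left
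non-degenerate idempotent solutions with twisted Ward left quasigroups, and classified
those that are latin or of prime cardinality. Gateva-Ivanova and Majid \cite{GM} studied
the associated quadratic algebras. Constructions of left non-degenerate solutions from
right groups, some of them idempotent, can be found in \cite{AFMS}.

The general finite case is the subject of the main theorem of Colazzo, Jespers, Kubat,
Van Antwerpen and Verwimp \cite[Theorem 3.10]{CJKVV}. (All references to this paper are to
the preprint of December 2022; we have not consulted the journal version.) It expresses
$r$ through a left cancellative simple semigroup $(X,\cdot)$, a map $q$ and permutations
$\varphi_x$, subject to four identities. Their proof, the only one we know of, passes
through infinite semigroups. The structure monoid is embedded in a semidirect product by
a result of \cite{CJV}, and the structure semigroup is split into cancellative pieces.
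Each piece is shown to have a group of quotients with finite conjugacy classes. The
torsion subgroups of these groups are then glued into a semigroup, which is transported
back to $X$.

In this paper we obtain the same semigroup and the same maps inside $\Sym(X)$. In an
idempotent solution the product $\lambda_x\lambda_y$ depends only on the point
$\lambda_x(y)$. This says that the quotients $\lambda_e^{-1}\lambda_x$ lie in the group
\[G=\{g\in\Sym(X):\lambda_{g(y)}=g\lambda_y\text{ for all }y\in X\},\]
which visibly acts freely. Two counting arguments then show that the $\lambda_x$ form a
coset of $G$ and that the diagonal $\Lambda=\{\lambda_x^{-1}(x):x\in X\}$ meets each orbit
once. So $X=G\times\Lambda$, and this is the required semigroup.

Several ingredients have predecessors. The group $G$ turns out to be the displacement
group, which was used for latin solutions in \cite[Lemma 3.6]{SV}. The uniform size of the
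fibres of $x\mapsto\lambda_x$ and $x\mapsto\lambda_x^{-1}(x)$ is proved in
\cite[Section 4]{SV}. That $\lambda_x\lambda_y^{-1}$ is trivial or has no fixed points is
noted in \cite[Remark 3.6]{CJKVV}. Our contribution is to define $G$ by the equivariance
property above, which makes these facts and the theorem immediate.

The converse half of \cite[Theorem 3.10]{CJKVV} needs a correction. Read literally it is
false, because the four identities do not force $r^2=r$ (Example~\ref{counter}). The maps
$\varphi_x$ constructed in \cite{CJKVV} have one more property, recorded there shortly
before the theorem: they depend only on the maximal subgroup containing $x$. We prove both
directions with this property included. Without it, we prove that the identities still
give a left non-degenerate solution, and we say exactly when it is idempotent.

Section~\ref{sec-2} collects the few elementary facts that are needed.
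Section~\ref{sec-3} begins with the lemma on $G$ and the structure theorem
(Theorem~\ref{main}). The rest of that section is not needed for this theorem. It recovers
the results of \cite{CJKVV} on the structure algebra (Theorem~\ref{algebra}), lists all
the solutions (Corollary~\ref{list}), and ends with the counterexample.

\section{Preliminaries}\label{sec-2}

Throughout, $X$ is a finite non-empty set and maps are composed from right to left. Given
permutations $\lambda_x$ of $X$, for $x\in X$, define the diagonal map by
\[\delta(x)=\lambda_x^{-1}(x).\]
We shall deal with maps of the form
\begin{equation}\label{form}
r(x,y)=\bigl(\lambda_x(y),\,q(\lambda_x(y))\bigr),\qquad\text{where }q\colon X\to X.
\end{equation}
The image of such a map consists of all pairs $(s,q(s))$, and $r$ fixes $(s,q(s))$ exactly
when $\lambda_s(q(s))=s$. Hence \eqref{form} is idempotent if and only if $q=\delta$.
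Moreover, every left non-degenerate idempotent map has the form \eqref{form} with
$q=\delta$. Indeed, if $s=\lambda_x(y)$ then the first coordinate of $r^2(x,y)=r(x,y)$
gives $\lambda_s(\rho_y(x))=s$. (This is \cite[Lemma 2.1]{SV}.)

For $x,y,z\in X$ we always abbreviate
\[s=\lambda_x(y),\qquad t=\lambda_y(z),\qquad w=\lambda_x(t).\]
For the map \eqref{form}, the two sides of the Yang--Baxter equation send $(x,y,z)$ to
\[\bigl(\lambda_s\lambda_{q(s)}(z),\ q\lambda_s\lambda_{q(s)}(z),\ q\lambda_{q(s)}(z)\bigr)
\qquad\text{and}\qquad
\bigl(w,\ \lambda_{q(w)}(q(t)),\ q\lambda_{q(w)}(q(t))\bigr).\]
So \eqref{form} is a solution if and only if, for all $x,y,z\in X$,
\begin{align}
\lambda_x\lambda_y&=\lambda_s\lambda_{q(s)},\tag{Y1}\label{Y1}\\
\lambda_{q(w)}(q(t))&=q\lambda_s\lambda_{q(s)}(z),\tag{Y2}\label{Y2}\\
q\lambda_{q(s)}(z)&=q\lambda_{q(w)}(q(t)).\tag{Y3}\label{Y3}
\end{align}

Finally, let $(X,\cdot)$ be a left cancellative semigroup. As $X$ is finite, all left
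multiplications are bijective; in particular the semigroup is simple. Every idempotent $u$
is a left identity, as one sees by cancelling $u$ in $u\cdot u\cdot y=u\cdot y$. For
$x\in X$ let $\eps(x)$ be the unique element with
\[x\cdot\eps(x)=x.\]
Cancelling $x$ in $x\cdot\eps(x)\cdot\eps(x)=x\cdot\eps(x)$ shows that $\eps(x)$ is
idempotent. (It is the identity of the maximal subgroup containing $x$, see
\cite[Section 1.11]{CP}, but we do not use this.)

\section{Main results}\label{sec-3}

We start with the lemma on which everything rests.

\begin{lem}\label{key}
Let $(X,r)$ be a finite left non-degenerate idempotent solution. Put $q=\delta$,
$\Lambda=q(X)$ and
\[G=\{g\in\Sym(X):\lambda_{g(y)}=g\lambda_y\text{ for all }y\in X\}.\]
Then:
\begin{enumerate}
\item $G$ is a group acting freely on $X$.
\item $G\lambda_e=\{\lambda_x:x\in X\}=\lambda_eG$ for every $e\in X$.
\item $q$ is constant on each $G$-orbit, and each $G$-orbit contains exactly one element
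of $\Lambda$.
\end{enumerate}
In particular, the map $q\lambda_x$ does not depend on $x$.
\end{lem}

\begin{proof}
(1) The finite set $G$ contains $\id$ and is closed under composition. If $g\in G$ fixes
$y$ then $\lambda_y=g\lambda_y$, so $g=\id$.

(2) Let $g=\lambda_e^{-1}\lambda_x$, so that $\lambda_e(g(y))=\lambda_x(y)$ for all $y$.
The right side of \eqref{Y1} depends only on $s=\lambda_x(y)$. Hence
$\lambda_e\lambda_{g(y)}=\lambda_x\lambda_y$, that is, $g\in G$. Together with the
definition of $G$ this gives
\[G\lambda_e\subseteq\{\lambda_x:x\in X\}\subseteq\lambda_eG,\]
and both outer sets have $|G|$ elements.

(3) For $g\in G$ we have $q(g(x))=(g\lambda_x)^{-1}(g(x))=q(x)$. So $|\Lambda|$ is at most
the number of orbits. On the other hand every orbit meets $\Lambda$: if $s=\lambda_x(y)$
then $q(s)=\lambda_s^{-1}\lambda_x(y)$ lies in the orbit of $y$, by (2). Thus every orbit
meets $\Lambda$ exactly once.

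Lastly, $\lambda_x=g\lambda_e$ for some $g\in G$, whence $q\lambda_x=qg\lambda_e=q\lambda_e$.
\end{proof}

In the following theorem, \eqref{A}--\eqref{D} are the four identities of
\cite[Theorem 3.10]{CJKVV}, written with abbreviations. Condition \eqref{N} is the extra
property discussed in the introduction.

\begin{thm}\label{main}
Let $(X,r)$ be a finite left non-degenerate idempotent solution of the Yang--Baxter
equation. Then there exist
\begin{enumerate}
\item an operation $\cdot$ that makes $X$ a left cancellative simple semigroup,
\item a map $q$ from $X$ onto the set $\Lambda$ of idempotents of $(X,\cdot)$,
\item permutations $\varphi_x$ of $X$, for $x\in X$,
\end{enumerate}
such that
\begin{equation}\label{sol}
r(x,y)=\bigl(x\cdot\varphi_x(y),\,q(x\cdot\varphi_x(y))\bigr)
\end{equation}
and, for all $x,y,z\in X$, with $s=x\cdot\varphi_x(y)$, $t=y\cdot\varphi_y(z)$ and
$w=x\cdot\varphi_x(t)$,
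\begin{align}
\varphi_x(t)&=\varphi_x(y)\cdot\varphi_s\varphi_{q(s)}(z),\tag{A}\label{A}\\
\varphi_{q(w)}(q(t))&=q\bigl(s\cdot\varphi_s\varphi_{q(s)}(z)\bigr),\tag{B}\label{B}\\
q(\varphi_{q(s)}(z))&=q(\varphi_w(q(t))),\tag{C}\label{C}\\
q\bigl(x\cdot\varphi_x(q(x))\bigr)&=q(x),\tag{D}\label{D}\\
\varphi_x&=\varphi_{\eps(x)}.\tag{N}\label{N}
\end{align}
Conversely, if data as in \textup{(1)--(3)} on a finite set $X$ satisfy \eqref{A},
\eqref{B} and \eqref{D}, then \eqref{sol} is a left non-degenerate solution. It is
idempotent if and only if $x\cdot\varphi_x(q(x))=x$ for all $x\in X$, and this is always
the case when \eqref{N} holds.
\end{thm}

\begin{proof}
We begin with two remarks on arbitrary data as in (1)--(3). Put
$\lambda_x(y)=x\cdot\varphi_x(y)$. These maps are permutations, \eqref{sol} is
\eqref{form}, and $\lambda_u=\varphi_u$ for $u\in\Lambda$ because idempotents are left
identities. Hence \eqref{B} is \eqref{Y2}, and \eqref{A} multiplied on the left by $x$ is
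\eqref{Y1} evaluated at $z$. By left cancellativity, \eqref{A} and \eqref{Y1} are
equivalent.

Secondly, if \eqref{D} holds and $\pi=q\lambda_x$ does not depend on $x$, then
\begin{equation}\label{third}
\pi(z)=q\lambda_y(z)=q(t)=q\lambda_t(q(t))=\pi(q(t)).
\end{equation}
This is \eqref{Y3}. If \eqref{N} holds then $\varphi_w=\lambda_{\eps(w)}$, and
\eqref{third} is \eqref{C} as well.

\emph{Necessity.} Take $G$, $q$ and $\Lambda$ from Lemma~\ref{key}. Every element of $X$
is $g(u)$ for unique $g\in G$ and $u\in\Lambda$. Define
\[g(u)\cdot y=g(y)\qquad\text{and}\qquad\varphi_{g(u)}=\lambda_u.\]
Then $g(u)\cdot h(v)=(gh)(v)$. So $(X,\cdot)$ is the direct product of the group $G$ and
the semigroup $\Lambda$ with product $uv=v$. It is left cancellative and simple, its set
of idempotents is $\Lambda$, and $\eps(g(u))=u$. In particular \eqref{N} holds. Moreover,
\[\lambda_{g(u)}(y)=g\lambda_u(y)=g(u)\cdot\varphi_{g(u)}(y),\]
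which proves \eqref{sol}. Now \eqref{A} and \eqref{B} follow from \eqref{Y1} and
\eqref{Y2}, and \eqref{D} follows from $\lambda_x(q(x))=x$. The last assertion of
Lemma~\ref{key} and \eqref{third} give \eqref{C}.

\emph{Sufficiency.} We know that \eqref{Y1} and \eqref{Y2} hold. Together they say that
$\lambda_{q(w)}(q(t))=q(w)$, that is, $q(t)=\delta(q(w))$. Since $w=\lambda_x(t)$ and $t$
is arbitrary,
\begin{equation}\label{star}
q=\delta q\lambda_x\qquad\text{for all }x\in X.
\end{equation}
Hence $\Lambda\subseteq\delta(\Lambda)$, and so $\delta$ permutes the finite set
$\Lambda$. Therefore $q\lambda_x=(\delta|_\Lambda)^{-1}q$ does not depend on $x$, and
\eqref{third} yields \eqref{Y3}. Thus $r$ is a left non-degenerate solution. By
Section~\ref{sec-2} it is idempotent if and only if $q=\delta$, which is the stated
condition.

Finally, assume \eqref{N}. Then
$\delta(x)=\varphi_x^{-1}(\eps(x))=\lambda_{\eps(x)}^{-1}(\eps(x))=\delta(\eps(x))$, so
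$\delta(x)\in\Lambda$. Evaluating \eqref{star} at $q(x)$ and using \eqref{D}, we get
$q(q(x))=\delta(q(x))$. So $q$ and $\delta$ agree on $\Lambda$. Evaluating \eqref{star} at
$\delta(x)$ now gives
\[\delta(q(x))=q(\delta(x))=\delta(\delta(x)).\]
As $\delta$ is injective on $\Lambda$, we conclude that $q(x)=\delta(x)$.
\end{proof}

\begin{rem}\label{same}
The data just constructed are exactly those of \cite{CJKVV}. There $q=\delta$ and
$\varphi_x=\lambda_{q^d(x)}$, where $d\ge1$ is an integer with $\lambda_y^d=\id$ for all
$y$. By Lemma~\ref{key}(2), $q^d(x)$ is the image of $x$ under an element of
$(\lambda_eG)^{-d}=G$. It also lies in $\Lambda$, so $q^d(x)=\eps(x)$. Hence the maps
$\varphi_x$ agree, and then so do the products, since $x\cdot y=\lambda_x\varphi_x^{-1}(y)$.
\end{rem}

We turn to the structure monoid
\[M=\langle X\mid x\circ y=\lambda_x(y)\circ\rho_y(x)\text{ for }x,y\in X\rangle\]
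of a finite left non-degenerate idempotent solution, and to the semigroup
$S=M\setminus\{1\}$. Keep the notation of Lemma~\ref{key}, fix $e\in X$, and note that
$|X|=|G|\,|\Lambda|$. Since $\lambda_e$ normalises $G$, the set
\[P=\{(\gamma,n):n\ge1,\ \gamma\in G\lambda_e^n\}\]
is a subsemigroup of the group $\Sym(X)\times\mathbb Z$. The next result is a direct
product form of \cite[Theorem 3.8]{CJKVV}. The normal form in it is that of
\cite[Proposition 3.11]{CJKVV}; see also \cite{GM}.

\begin{prop}\label{semigroup}
Give $\Lambda$ the product $uv=v$. Then $x\mapsto((\lambda_x,1),q(x))$ extends to an
isomorphism $S\to P\times\Lambda$. Each element of $S$ of length $n$ equals
$e^{n-1}\circ x$ for a unique $x\in X$.
\end{prop}

\begin{proof}
The relation $x\circ y=s\circ q(s)$ is respected. In $P$ this is \eqref{Y1}. In $\Lambda$
we have $q(q(s))=q(y)$, because $q(s)$ lies in the orbit of $y$. For $g\in G$, the
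generator $g(x)$ is sent to $((g\lambda_x,1),q(x))$. So the image contains all elements
of degree $1$, and these generate $P\times\Lambda$. In each degree $n\ge1$, the semigroup
$P\times\Lambda$ has $|G|\,|\Lambda|=|X|$ elements. On the other hand,
$x\circ y=s\circ q(s)=e\circ\lambda_e^{-1}(s)$ in $S$. Applying this from left to right
brings any word of length $n$ to one of the $|X|$ words $e^{n-1}\circ x$. Both claims
follow.
\end{proof}

This gives a quick proof of \cite[Proposition 3.11 and Theorem 3.12]{CJKVV}.

\begin{thm}\label{algebra}
Let $(X,r)$ be a finite left non-degenerate idempotent solution and let $K$ be a field.
Then $K[M]$ is a left Noetherian algebra of Gelfand--Kirillov dimension one, and it embeds
in a matrix algebra over a polynomial ring in one variable. The following are equivalent:
\begin{enumerate}
\item $|\Lambda|=1$.
\item $M$ is cancellative.
\item $\lambda_x(y)=x\cdot\varphi(y)$ for a group structure on $X$ and an automorphism
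$\varphi$ of this group.
\item $K[M]$ is right Noetherian.
\item the centre of $K[M]$ is larger than $K$.
\end{enumerate}
These conditions hold if $K[M]$ is semiprime, and the converse is true when $\ch K$ does
not divide $|X|$.
\end{thm}

\begin{proof}
By Proposition~\ref{semigroup}, $M$ has $|X|$ elements of each positive length, and $K[M]$
is a free left module over the polynomial ring $K[e]$ with basis
$\{1\}\cup(X\setminus\{e\})$. Right multiplication embeds $K[M]$ in the algebra of
$|X|\times|X|$ matrices over $K[e]$. This proves the first assertion.

If (3) holds then $q(x)=\varphi^{-1}(1)=1$ for all $x$, so (1) holds.

Assume (1). In Theorem~\ref{main}, $(X,\cdot)$ is then a group, all $\varphi_x$ equal one
permutation $\varphi$, and \eqref{A} says that $\varphi$ is an automorphism. This is (3).
Also $M\cong P\cup\{(\id,0)\}$ lies in a group, which gives (2). Let $d$ be the order of
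$\lambda_e$. The element $\zeta=(\id,d)$ is central, and the elements of length at most
$d$ generate $K[M]$ as a $K[\zeta]$-module. So (4) and (5) hold. Suppose in addition that
$\alpha K[M]\alpha=0$ with $\alpha\ne0$. Passing to the top homogeneous component and
multiplying by a power of $e$, we may assume that $\alpha$ is homogeneous of degree $kd$
with $k\ge1$. Then $\alpha=\sum_{g\in G}\beta_g(g,kd)$ with $\beta_g\in K$, and
$\beta=\sum_g\beta_gg$ is a non-zero element of $K[G]$ with $\beta K[G]\beta=0$. By
Maschke's theorem, $\ch K$ divides $|G|=|X|$.

Assume now that $\Lambda$ contains distinct elements $u$ and $v$, and identify $S$ with
$P\times\Lambda$. Let $J$ be the span of the elements $(p,u)-(p,v)$, for $p\in P$. Then
$SJ\subseteq J$ and $JS=0$. So $M$ is not cancellative, and $J$ is a non-zero ideal with
$J^2=0$. Moreover, $J$ is infinite-dimensional and each of its subspaces is a right ideal,
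so $K[M]$ is not right Noetherian. Finally, let $\alpha\in K[S]$ be central and let
$p\in P$. Then $(p,u)\alpha=\alpha(p,u)\in K[P\times\{u\}]$. Left multiplication by
$(p,u)$ is injective on $S$ and preserves the second coordinate, so
$\alpha\in K[P\times\{u\}]$. The same holds with $v$ in place of $u$, whence $\alpha=0$.
Thus the centre of $K[M]$ is $K$.
\end{proof}

Lemma~\ref{key} also allows us to solve the identities of Theorem~\ref{main} completely.

\begin{cor}\label{list}
Up to isomorphism, the finite left non-degenerate idempotent solutions are precisely the
maps
\[r\bigl((g,i),(h,j)\bigr)
=\Bigl(\bigl(g\,c_i\,f(h)\,c_{\psi(j)}^{-1},\,\psi(j)\bigr),\,(1,j)\Bigr)\]
on $(H\times I)^2$, where $H$ is a finite group, $I$ is a finite non-empty set, and
$f\in\Aut(H)$, $\psi\in\Sym(I)$ and $c_i\in H$, for $i\in I$, are arbitrary.
\end{cor}

\begin{proof}
Given a solution, take $H=G$ and $I=\Lambda$, and identify $(g,i)$ with $g(i)$. By
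Lemma~\ref{key}, $f(h)=\lambda_eh\lambda_e^{-1}$ defines an automorphism of $G$, the
elements $c_i=\lambda_i\lambda_e^{-1}$ lie in $G$, and $q$ permutes $\Lambda$. Put
$\psi=(q|_\Lambda)^{-1}$. Then $\lambda_{\psi(j)}(j)=\psi(j)$, so
$\lambda_e(j)=c_{\psi(j)}^{-1}(\psi(j))$. Hence
\[\lambda_{g(i)}(h(j))=gc_i\lambda_eh(j)=gc_if(h)c_{\psi(j)}^{-1}(\psi(j)),\]
and $q$ sends this element to $q(\psi(j))=j$.

Conversely, the displayed map has the form \eqref{form} with
$q(g,i)=(1,\psi^{-1}(i))=\delta(g,i)$, so it is left non-degenerate and idempotent. For
$x=(g,i)$, $y=(h,j)$ and $z=(k,l)$, both sides of \eqref{Y1} send $z$ to
\[\Bigl(g\,c_i\,f\bigl(h\,c_j\,f(k)\,c_{\psi(l)}^{-1}\bigr)\,c_{\psi^2(l)}^{-1},\
\psi^2(l)\Bigr).\]
Both sides of \eqref{Y2} equal $(1,\psi(l))$, and both sides of \eqref{Y3} equal $(1,l)$.
\end{proof}

If $|H|=1$ then $r(i,j)=(\psi(j),j)$. If $|I|=1$ then $r(g,h)=(g\varphi(h),1)$ for some
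$\varphi\in\Aut(H)$. When $|X|$ is prime one of these two cases occurs, which is the
classification of \cite[Section 4]{SV}.

We close by showing that the identities \eqref{A}--\eqref{D} alone do not imply
idempotency.

\begin{ex}\label{counter}
Let $(X,\cdot)$ be a non-trivial finite group, so that $\Lambda=\{1\}$. Put $q(x)=1$ and
$\varphi_x(y)=x^{-1}\cdot y$. Then $s=y$ and $t=w=z$. Both sides of \eqref{A} equal
$x^{-1}\cdot z$, and both sides of each of \eqref{B}, \eqref{C} and \eqref{D} equal $1$.
Formula \eqref{sol} gives the solution $r(x,y)=(y,1)$. It is not idempotent, since
$r^2(x,y)=(1,1)$.
\end{ex}

\end{document}
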